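\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\Ee}{\mathbb{E}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\crs}{cr}

\title{Learning the Boundary of a Planar Ising Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ising model, latent variables, distribution learning, Pfaffian, circular split system}
\subjclass{68Q32, 62H22, 82B20}

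\begin{document}

\begin{abstract}
The leaf distribution of an Ising model on a tree can be learned in polynomial time with no assumption on the edge weights. For graphs with cycles and hidden vertices, existing guarantees require conditions such as correlation decay or small Markov blankets. We remove these conditions for zero-field ferromagnetic Ising models on planar graphs whose observed vertices lie on one face. The law of $n$ observed spins can be learned to total variation distance $\varepsilon$ in time polynomial in $n$ and $1/\varepsilon$. The graph, the couplings and the order of the observed vertices around the face are all unknown, and the running time does not depend on the temperature, the degrees or the number of hidden vertices. The algorithm uses only pairwise correlations. Although the order cannot in general be recovered, we show that the Pfaffian formula for the higher moments gives the same answer for all orders that respect a common system of splits, and that enough of these splits can be found from data.
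\end{abstract}

\maketitle

\section{Introduction}

A graphical model with hidden variables explains the dependence among observed quantities through a network of unobserved ones. The network is often not identifiable, but one can still ask to learn the \emph{distribution} of the observed variables in the sense of \cite{kearns}. Given independent samples, the learner must output a distribution that is close to the truth in total variation and that can be evaluated and sampled efficiently.

For binary models on trees this problem is solved. Following work of Farach and Kannan \cite{fk}, Cryan, Goldberg and Goldberg \cite{cgg} gave a polynomial-time algorithm with no restriction on the tree or its parameters. Kandiros, Daskalakis, Dagan and Choo \cite{kddc} later bounded the total variation distance between two latent tree Ising models in terms of their pairwise correlations. With larger state spaces, even trees are as hard to learn as noisy parities \cite{mr}.

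Much less is known when the graph has cycles. The algorithm of Anandkumar and Valluvan \cite{av} needs large girth and correlation decay. Bresler, Koehler and Moitra \cite{bkm} treat ferromagnetic models with hidden vertices, at a cost that grows at least exponentially with the size of the Markov blankets among the observed variables. Neither result covers the boundary of a square grid with hidden interior. There the girth is four, the correlations need not decay, and the Markov blanket of a boundary spin can be almost the whole boundary.

In this paper we consider all zero-field ferromagnetic Ising models on graphs drawn in a disc, observed at vertices on the boundary circle. We also allow each observed spin to be multiplied by an unknown sign, and we call the resulting distributions \emph{planar boundary laws} (Definition \ref{def:law}). The class contains every zero-field latent tree Ising model, as well as models of unbounded treewidth. Its exact structure is well understood. The moments are Pfaffians of the pairwise correlations \cite{gbk}, the correlations satisfy total positivity inequalities \cite{lis}, and Galashin and Pylyavskyy \cite{gp} solved the inverse problem from exact correlations. These results take the order of the vertices around the circle as given. A learner is not given this order and sees only approximate correlations. To our knowledge, it was not known whether the class can be learned in polynomial time. We prove that it can.

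\begin{maintheorem}
Let $P$ be a planar boundary law on $\{\pm1\}^n$, and write $\alpha_{jk}=\Ee_P[X_jX_k]$.
\begin{enumerate}
\item[(a)] There is an algorithm which, given $\varepsilon,\gamma\in(0,1)$ and $O(n^{18}\varepsilon^{-6}\log(n/\gamma))$ independent samples from $P$, outputs a distribution $Q$ such that $\TV(P,Q)\le\varepsilon$ with probability at least $1-\gamma$. It runs in time polynomial in $n$, $1/\varepsilon$ and $\log(1/\gamma)$. The probabilities $Q(x)$ can be computed exactly in polynomial time, and $Q$ can be sampled in expected polynomial time.
\item[(b)] If $P'$ is another planar boundary law with correlations $\alpha'$, on any graph and with any boundary order, then
\[
\TV(P,P')\le 9n^3\Big(\max_{j,k}|\alpha_{jk}-\alpha'_{jk}|\Big)^{1/3}.
\]
\end{enumerate}
\end{maintheorem}

The learner is improper, since $Q$ is a product of conditional distributions rather than an Ising model. We have not optimized the exponents.

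The main obstacle is that the signs in the Pfaffian formula depend on the boundary order, which the data need not determine. We perturb the correlations so that the same Pfaffians are obtained from the true order and from an order that we can compute. The perturbation comes from the split decomposition of Bandelt and Dress \cite{bd}, a tool from phylogenetics. It requires correlations that are bounded away from zero, and we reduce to that case with an inequality of Ding, Song and Sun \cite{dss}. The link between planar networks and circular splits has an earlier counterpart for resistance distances \cite{fs}.

The paper is arranged as follows. Section \ref{sec:prelim} collects background on Ising models, Pfaffians and splits. Section \ref{sec:pfaffian} reconstructs a boundary law whose correlations are known to small relative error. Section \ref{sec:learning} gives the learning algorithm and proves the theorem above, and Section \ref{sec:discussion} discusses its hypotheses.

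\section{Preliminaries}\label{sec:prelim}

This section fixes notation and states the published results that we use. We write $[n]=\{1,\dots,n\}$ and $x_T=\prod_{j\in T}x_j$. For a function $q$ on $\{\pm1\}^B$ we put $\|q\|_1=\sum_x|q(x)|$, so that $\TV(P,Q)=\frac12\|P-Q\|_1$.

\subsection{Planar Ising Models}

Let $G=(V,E)$ be a finite graph with couplings $J_e\in[0,\infty)$. The zero-field ferromagnetic Ising model on $G$ gives $\sigma\in\{\pm1\}^V$ a probability proportional to $\exp(\sum_{uv\in E}J_{uv}\sigma_u\sigma_v)$.

\begin{definition}\label{def:law}
Let $B$ be a finite set. Suppose that $G$ is drawn without crossings in a closed disc, and that $v_j$, $j\in B$, are distinct vertices on the boundary circle. For any signs $s\in\{\pm1\}^B$, the law of $X=(s_j\sigma_{v_j})_{j\in B}$ is a \emph{planar boundary law}. Its \emph{true order} $\pi_0$ is the cyclic order on $B$ in which the $v_j$ appear on the circle. We write $\alpha_{jk}=\Ee[X_jX_k]$, so $\alpha_{jj}=1$.
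\end{definition}

A planar boundary law has full support, and its marginals are again planar boundary laws. A tree can be drawn with all its vertices on the circle, and negative couplings on a tree can be removed by changing the signs of spins. Thus the definition includes latent trees with couplings of either sign.

We need two correlation inequalities, both valid on every finite graph.

\begin{proposition}[\cite{griffiths,ks}]\label{prop:gks}
For $A,C\subseteq V$ we have $\Ee[\sigma_A]\ge0$ and $\Ee[\sigma_A\sigma_C]\ge\Ee[\sigma_A]\Ee[\sigma_C]$.
\end{proposition}

In particular, every planar boundary law satisfies
\begin{equation}\label{eq:triangle}
\alpha_{jk}=s_js_k|\alpha_{jk}|\qquad\text{and}\qquad|\alpha_{jk}|\ge|\alpha_{ij}||\alpha_{ik}|.
\end{equation}

\begin{proposition}[\cite{dss}]\label{prop:dss}
Let $u,v\in V$ be distinct, let $U\subseteq V\setminus\{u,v\}$, and let $\tau\in\{\pm1\}^U$. Then
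\[
0\le\Ee[\sigma_u\mid\sigma_U=\tau,\sigma_v=1]-\Ee[\sigma_u\mid\sigma_U=\tau,\sigma_v=-1]\le2\,\Ee[\sigma_u\sigma_v].
\]
\end{proposition}

The lower bound is the usual monotonicity in boundary conditions. For the upper bound, \cite[Theorem 1.1]{dss} states that $\langle\sigma_u\rangle_{g+h}-\langle\sigma_u\rangle_{g-h}\le\langle\sigma_u\rangle_h-\langle\sigma_u\rangle_{-h}$ for external fields $g:V\to[-\infty,\infty]$ and $h:V\to[0,\infty]$ that are not both infinite at any vertex. We take $g=\tau\cdot\infty$ on $U$ and $h=\infty$ at $v$, with all other values zero.

\subsection{Pfaffian Moments}

Let $\pi$ be a cyclic order on $B$, and let $\beta=(\beta_{jk})$ be a real symmetric array. For $T\subseteq B$, define
\[
m_{\pi,\beta}(T)=\sum_M(-1)^{\crs_\pi(M)}\prod_{\{j,k\}\in M}\beta_{jk}.
\]
Here $M$ runs over the partitions of $T$ into pairs, and $\crs_\pi(M)$ is the number of crossings when these pairs are drawn as chords of a circle. The sum is $1$ if $T$ is empty and $0$ if $|T|$ is odd. If we number $B$ along $\pi$, then $(-1)^{\crs_\pi(M)}$ is the sign of $M$ in the expansion of a Pfaffian. Hence, for $|T|$ even, $m_{\pi,\beta}(T)$ is the Pfaffian of the skew-symmetric matrix on $T$ with entries $\beta_{jk}$ above the diagonal. It does not change when $\pi$ is replaced by its mirror image.

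The signed measure with these moments is
\[
q_{\pi,\beta}(x)=2^{-|B|}\sum_{T\subseteq B}m_{\pi,\beta}(T)\,x_T,\qquad x\in\{\pm1\}^B.
\]
It can be evaluated in polynomial time. Indeed, number $B$ along $\pi$, and if $|B|$ is odd, append one index whose entries in $\beta$ are zero. The expansion of the Pfaffian of a sum \cite[Lemma 4.2]{stembridge} gives
\begin{equation}\label{eq:evaluate}
q_{\pi,\beta}(x)=2^{-|B|}\Pf\big(\beta_{jk}x_jx_k+(-1)^{j+k-1}\big)_{j<k}.
\end{equation}

Planarity enters through the theorem of Groeneveld, Boel and Kasteleyn.

\begin{proposition}[\cite{gbk}]\label{prop:gbk}
Let $P$ be a planar boundary law with true order $\pi_0$ and correlations $\alpha$. Then $\Ee_P[X_T]=m_{\pi_0,\alpha}(T)$ for every $T\subseteq B$. Equivalently, $P=q_{\pi_0,\alpha}$.
\end{proposition}

This is usually stated with all $s_j=1$. Other signs multiply both sides by $s_T$.

\subsection{Splits and Circular Orders}

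A \emph{split} of $B$ is a partition $S=A|C$ into two nonempty sets. We put $\chi_S(j,k)=1$ if $S$ separates $j$ from $k$, and $\chi_S(j,k)=0$ otherwise. A split and a cyclic order are \emph{compatible} if $A$ is an arc of the order.

Fix $r\in B$. Cutting the circle at $r$ identifies cyclic orders of $B$ with linear orders of $B\setminus\{r\}$. Compatibility then means that the side of the split not containing $r$ is consecutive.

\begin{proposition}\label{prop:pq}
Let $\cf$ be a family of subsets of a finite set. Call a linear order \emph{valid} if every member of $\cf$ is consecutive in it. If a valid order exists, then one can be found in polynomial time. Any two valid orders are joined by a sequence of valid orders in which each step reverses one consecutive block.
\end{proposition}

\begin{proof}
Booth and Lueker \cite{bl} construct in polynomial time a PQ-tree whose leaf orders are exactly the valid orders. These leaf orders are obtained from one another by permuting the children of P-nodes and reversing the children of Q-nodes. Reversing all leaves below a node therefore preserves validity, as does reversing all leaves below two adjacent children of a P-node. To reverse the children of a Q-node, or to exchange two adjacent children of a P-node, reverse the block of all their leaves and then reverse the block of each child.
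\end{proof}

\section{The Pfaffian Structure of Boundary Laws}\label{sec:pfaffian}

In this section we reconstruct a planar boundary law from correlations that are known to small \emph{relative} error, without knowing the true order.

\begin{theorem}\label{thm:local}
Let $P$ be a planar boundary law on $\{\pm1\}^B$, where $|B|=m\ge2$. Suppose that all its correlations are nonzero, and put $d_{jk}=-\log|\alpha_{jk}|$. Suppose that we are given
\begin{enumerate}
\item[(i)] a rational number $0<\eta\le m^{-4}$;
\item[(ii)] signs $\hat s_j$ such that $\sign\alpha_{jk}=\hat s_j\hat s_k$ for all $j,k$;
\item[(iii)] a rational symmetric array $\hat d$ with zero diagonal such that $|\hat d_{jk}-d_{jk}|\le\eta$ for all $j,k$.
\end{enumerate}
Then we can compute in polynomial time a cyclic order $\pi$ and a rational array $\beta$ such that $\|q_{\pi,\beta}-P\|_1\le\eta m^4$.
\end{theorem}

The proof has three steps. We show that $q_{\pi,\beta}$ is stable under changes of $\beta$ when $\pi$ is fixed. We then describe arrays $\beta$ for which $\pi$ can be changed at no cost. Finally, we compute such an array close to $\alpha$. The case of four spins shows what to expect.

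\begin{example}
Suppose that the true order is $1,2,3,4$ and that all $s_j=1$. Then
\[
\Ee[X_1X_2X_3X_4]=\alpha_{12}\alpha_{34}-\alpha_{13}\alpha_{24}+\alpha_{14}\alpha_{23}.
\]
By Proposition \ref{prop:gks}, the left side is at least $\alpha_{12}\alpha_{34}$ and at least $\alpha_{14}\alpha_{23}$. Hence
\begin{equation}\label{eq:crossing}
|\alpha_{13}\alpha_{24}|\le\min\{|\alpha_{12}\alpha_{34}|,\ |\alpha_{14}\alpha_{23}|\},
\end{equation}
and in this form the inequality holds for all signs $s$. It is a special case of the inequalities in \cite{lis}. Thus the minus sign belongs to the smallest of the three products. If the two smallest products are too close for the data to separate them, then we may choose the wrong order. In that case, however, the two orders give nearly the same fourth moment. We need a version of this observation that controls all $2^{m-1}$ even moments together.
\end{example}

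\subsection{Changing the Correlations}

For two Ising models on the same tree, a bound of the following kind appears in \cite{kddc}. Our version allows arbitrary arrays, which matters because our estimate of $\alpha$ need not come from any probability distribution.

\begin{proposition}\label{prop:lipschitz}
For every cyclic order $\pi$ on $B$ and all real symmetric arrays $\beta,\beta'$,
\[
\|q_{\pi,\beta'}-q_{\pi,\beta}\|_1\le\Big(\exp\Big(\sum_{j<k}|\beta'_{jk}-\beta_{jk}|\Big)-1\Big)\|q_{\pi,\beta}\|_1.
\]
\end{proposition}

\begin{proof}
Suppose first that the arrays differ only at the pair $\{j,k\}$, and put $\Delta=\beta'_{jk}-\beta_{jk}$. Let $I$ be one of the two open arcs between $j$ and $k$. In a pairing of $T$ that contains $\{j,k\}$, the number of chords crossing $\{j,k\}$ has the parity of $|T\cap I|$. So for $T'\subseteq B\setminus\{j,k\}$,
\[
m_{\pi,\beta'}(T'\cup\{j,k\})-m_{\pi,\beta}(T'\cup\{j,k\})=\Delta\,(-1)^{|T'\cap I|}\,m_{\pi,\beta}(T'),
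\]
and all other moments are unchanged.

Let $y$ be the restriction of $x$ to $B\setminus\{j,k\}$, and let $y^I$ be obtained from $y$ by negating the coordinates in $I$. The marginal of $q_{\pi,\beta}$ on $B\setminus\{j,k\}$ is
\[
\bar q(y)=2^{-|B|+2}\sum_{T'\subseteq B\setminus\{j,k\}}m_{\pi,\beta}(T')\,y_{T'}.
\]
Therefore
\[
q_{\pi,\beta'}(x)-q_{\pi,\beta}(x)=\frac{\Delta}{4}\,x_jx_k\,\bar q(y^I).
\]
The map $y\mapsto y^I$ is a bijection, so this function has norm $|\Delta|\,\|\bar q\|_1\le|\Delta|\,\|q_{\pi,\beta}\|_1$.

In general, change the entries one at a time, by amounts $\Delta_1,\Delta_2,\dots$. Step $t$ multiplies the norm by at most $1+|\Delta_t|$. The total change is therefore at most
\[
\|q_{\pi,\beta}\|_1\sum_t|\Delta_t|\prod_{u<t}(1+|\Delta_u|)=\|q_{\pi,\beta}\|_1\Big(\prod_t(1+|\Delta_t|)-1\Big),
\]
and the claim follows from $1+z\le e^z$.
\end{proof}

\subsection{Changing the Order}

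The next proposition is what allows us to work with an order other than the true one.

\begin{proposition}\label{prop:order}
Let $\cl$ be a family of splits of $B$, and let
\begin{equation}\label{eq:beta}
\beta_{jk}=\hat s_j\hat s_k\prod_{S\in\cl}\theta_S^{\chi_S(j,k)},
\end{equation}
where $\hat s_j\in\{\pm1\}$ and $\theta_S>0$. If two cyclic orders $\pi$ and $\pi'$ are both compatible with every split in $\cl$, then $q_{\pi,\beta}=q_{\pi',\beta}$.
\end{proposition}

Its proof rests on the following lemma.

\begin{lemma}\label{lem:reverse}
Let $K$ be a proper arc of $\pi$, and let $\pi'$ be obtained from $\pi$ by reversing $K$. Suppose that there are numbers $u_j,w_k$ such that $\beta_{jk}=u_jw_k$ for all $j\in K$ and $k\notin K$. Then $q_{\pi,\beta}=q_{\pi',\beta}$.
\end{lemma}

\begin{proof}
Fix $T\subseteq B$ of even size, and number $B$ along $\pi$ so that $K$ comes first. Call a pair \emph{mixed} if exactly one of its elements lies in $K$.

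Consider a pairing of $T$ with at least two mixed pairs. Let $j,j'$ be the first two elements of $K$ in mixed pairs, and exchange their partners. This operation is an involution. It preserves the product of the entries of $\beta$, because $\beta_{jk}\beta_{j'k'}=\beta_{jk'}\beta_{j'k}$. It reverses the Pfaffian sign, because it transposes two symbols and leaves both pairs in increasing order. Hence these pairings contribute zero in total.

The number of mixed pairs has the parity of $|T\cap K|$. If this is even, only pairings with no mixed pair remain. Chords within two disjoint arcs do not cross, so
\[
m_{\pi,\beta}(T)=m_{\pi,\beta}(T\cap K)\,m_{\pi,\beta}(T\setminus K).
\]
If $|T\cap K|$ is odd, the remaining pairings have exactly one mixed pair. Let $\pi_1$ be the cyclic order obtained by collapsing $B\setminus K$ to a point $*$, and let $\beta_1$ extend $\beta|_K$ by the entries $u_j$ at $\{j,*\}$. Define $\pi_2$ and $\beta_2$ in the same way by collapsing $K$ and using the entries $w_k$. A mixed pair $\{j,k\}$ crosses a chord within $K$ exactly when $\{j,*\}$ does, and similarly on the other side. Thus
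\[
m_{\pi,\beta}(T)=m_{\pi_1,\beta_1}\big((T\cap K)\cup\{*\}\big)\;m_{\pi_2,\beta_2}\big((T\setminus K)\cup\{*\}\big).
\]
The same two formulas hold for $\pi'$. In each, reversing $K$ replaces the cyclic order in the first factor by its mirror image and leaves the second factor alone. So $m_{\pi',\beta}(T)=m_{\pi,\beta}(T)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:order}]
Fix $r\in B$, and let $\cf$ consist of the sides of the splits in $\cl$ that do not contain $r$. By Proposition \ref{prop:pq}, we may assume that $\pi'$ is obtained from $\pi$ by reversing one block $K\subseteq B\setminus\{r\}$.

We claim that every $F\in\cf$ is contained in $K$, contains $K$, or is disjoint from $K$. Otherwise, since $F$ is consecutive, it contains one end of $K$ and the neighbor of that end outside $K$, but not the other end of $K$. After the reversal this other end lies between two elements of $F$, which contradicts compatibility with $\pi'$.

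Let $j\in K$ and $k\in B\setminus K$. If $F\subseteq K$, then the corresponding $\chi_S(j,k)$ depends only on $j$. In the other two cases it depends only on $k$. Hence \eqref{eq:beta} has the form $u_jw_k$, and Lemma \ref{lem:reverse} applies.
\end{proof}

\subsection{Finding the Splits}

We now take $P$, $d$, $\hat d$ and $\eta$ as in Theorem \ref{thm:local}. Following \cite{bd}, the \emph{isolation index} of a split $A|C$ of a subset of $B$ is
\[
\iota_d(A|C)=\frac12\min_{\substack{a,a'\in A\\ c,c'\in C}}\Big(\max\{d_{ac}+d_{a'c'},\ d_{ac'}+d_{a'c},\ d_{aa'}+d_{cc'}\}-d_{aa'}-d_{cc'}\Big),
\]
where $a=a'$ and $c=c'$ are allowed. It is immediate that
\begin{equation}\label{eq:index}
|\iota_{\hat d}(S)-\iota_d(S)|\le2\eta.
\end{equation}

Inequalities \eqref{eq:triangle} and \eqref{eq:crossing} say that $d$ is a Kalmanson pseudometric. The next lemma is the standard decomposition of such a pseudometric \cite{bd,cf}. We include its short proof.

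\begin{lemma}\label{lem:decomposition}
If a split $S$ of $B$ is not compatible with $\pi_0$, then $\iota_d(S)=0$. Moreover, $d=\sum_S\iota_d(S)\chi_S$.
\end{lemma}

\begin{proof}
Number $B$ as $1,\dots,m$ along $\pi_0$, with indices taken modulo $m$. The compatible splits are the splits $S_{gh}$ with one side $\{g+1,\dots,h\}$, for $1\le g<h\le m$. For a symmetric array $f$ with zero diagonal, put
\[
\lambda_{gh}(f)=\tfrac12\big(f_{g,h}+f_{g+1,h+1}-f_{g+1,h}-f_{g,h+1}\big).
\]
If $z\in\{\pm1\}^B$ indicates the two sides of a split $S$, then $\chi_S(j,k)=(1-z_jz_k)/2$, and
\[
\lambda_{gh}(\chi_S)=-\tfrac14(z_g-z_{g+1})(z_h-z_{h+1}).
\]
For compatible $S$, this is $1$ if $S=S_{gh}$ and $0$ otherwise. The $\binom m2$ arrays $\chi_{S_{gh}}$ therefore form a basis, and $d=\sum_{g<h}\lambda_{gh}(d)\chi_{S_{gh}}$. Every coefficient is nonnegative. This follows from \eqref{eq:crossing} when $g,g+1,h,h+1$ are distinct, and from \eqref{eq:triangle} otherwise.

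Let $a,a',c,c'$ occur in this cyclic order, where consecutive points may coincide. For every compatible $S$,
\begin{equation}\label{eq:fourpoint}
\chi_S(a,c)+\chi_S(a',c')-\chi_S(a,a')-\chi_S(c,c')=\tfrac12(z_a-z_{c'})(z_{a'}-z_c)\ge0,
\end{equation}
since a negative value would force the signs at the four points to alternate. By this inequality and its cyclic shift, $d_{ac}+d_{a'c'}$ is the largest of the three sums on these points.

If $A|C$ is not compatible, then there are four points that lie alternately in $A$ and $C$. For these points the largest sum is the one that pairs within $A$ and within $C$, so $\iota_d(A|C)=0$.

If $A|C=S_{gh}$, then any quadruple in the definition of $\iota_d$ can be named so that $a,a',c,c'$ occur in cyclic order. The left side of \eqref{eq:fourpoint} equals $2$ for $S=S_{gh}$ and is nonnegative for the other compatible splits. Hence $\iota_d(S_{gh})\ge\lambda_{gh}(d)$. The quadruple $(g+1,h,h+1,g)$ gives equality.
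\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $\cl$ be the set of splits $S$ of $B$ with $\iota_{\hat d}(S)>2\eta$. By \eqref{eq:index} and Lemma \ref{lem:decomposition}, every split in $\cl$ is compatible with $\pi_0$.

We compute $\cl$ by the recursion of \cite{bd}. List $B$ in any order $b_1,\dots,b_m$. Put $B_t=\{b_1,\dots,b_t\}$, and let $\cl_t$ be the set of splits of $B_t$ with $\iota_{\hat d}>2\eta$. Lemma \ref{lem:decomposition} also applies to the marginal on $B_t$, so $|\cl_t|\le\binom t2$. Deleting a point cannot decrease an isolation index. Hence each member of $\cl_{t+1}$ either equals $B_t|\{b_{t+1}\}$ or is obtained by adding $b_{t+1}$ to one side of a member of $\cl_t$. Testing these candidates finds $\cl=\cl_m$ in $O(m^7)$ arithmetic operations.

By Proposition \ref{prop:pq}, we can compute a cyclic order $\pi$ that is compatible with all of $\cl$. One exists because $\pi_0$ is such an order. For each $S\in\cl$, compute a rational $\theta_S\in(0,1]$ with $|\log(1/\theta_S)-\iota_{\hat d}(S)|\le\eta$, and define $\beta$ by \eqref{eq:beta}. The number of bits needed is polynomial in $m$, $\log(1/\eta)$ and $\max_{j,k}d_{jk}$. Here we count the last quantity as part of the input size, as it would be if the correlations were written in binary.

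Put $y_S=\log(1/\theta_S)$ for $S\in\cl$ and $y_S=0$ otherwise. By \eqref{eq:index}, we have $|y_S-\iota_d(S)|\le4\eta$ for every compatible split $S$. At most $m^2/4$ compatible splits separate two given points, since such a split is determined by one gap in each of the two arcs between them. Lemma \ref{lem:decomposition} now gives
\[
\Big|\sum_Sy_S\chi_S(j,k)-d_{jk}\Big|\le\eta m^2.
\]
The function $t\mapsto e^{-t}$ is $1$-Lipschitz on $[0,\infty)$, and $\beta_{jk}$ has the same sign as $\alpha_{jk}$. Thus $|\beta_{jk}-\alpha_{jk}|\le\eta m^2$.

By Proposition \ref{prop:order} we have $q_{\pi,\beta}=q_{\pi_0,\beta}$, and by Proposition \ref{prop:gbk} we have $P=q_{\pi_0,\alpha}$. Proposition \ref{prop:lipschitz}, applied in the true order, yields
\[
\|q_{\pi,\beta}-P\|_1=\|q_{\pi_0,\beta}-q_{\pi_0,\alpha}\|_1\le e^{\eta m^4/2}-1\le\eta m^4.\qedhere
\]
\end{proof}

\section{Learning Boundary Laws from Samples}\label{sec:learning}

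Correlations can be exponentially small, so samples do not provide the input to Theorem \ref{thm:local} for all $n$ spins at once. We instead predict each spin from those earlier spins that are noticeably correlated with it. By \eqref{eq:triangle}, all correlations within such a set can be estimated to small relative error. The orders chosen for different sets need not agree with one another.

\subsection{The Algorithm}

For rational $\varepsilon\in(0,1]$, put
\begin{equation}\label{eq:parameters}
\delta=\frac{\varepsilon}{3n^2},\qquad\eta=\frac{\varepsilon}{2n^5},\qquad\zeta=\frac{\eta\delta^2}{4}=\frac{\varepsilon^3}{72n^9}.
\end{equation}
The labels $1,\dots,n$ need have no relation to the true order.

\begin{algorithm}\label{alg}
The input is $\varepsilon$ and a symmetric array $\hat\alpha$ with unit diagonal. For each $i\in[n]$, do the following.
\begin{enumerate}
\item Put $N_i=\{j<i:|\hat\alpha_{ij}|\ge2\delta\}$ and $B=N_i\cup\{i\}$. If $N_i$ is empty, let $Q_i$ be uniform on $\{\pm1\}$ and skip the remaining steps.
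\item For $j,k\in B$, put $\hat s_j=\sign\hat\alpha_{ij}$, and compute a rational number $\hat d_{jk}=\hat d_{kj}$ within $\eta/2$ of $-\log|\hat\alpha_{jk}|$, with $\hat d_{jj}=0$.
\item Run the procedure of Theorem \ref{thm:local} to obtain $\pi$ and $\beta$, and put $q_i=\max\{q_{\pi,\beta},0\}$.
\item For $y\in\{\pm1\}^{N_i}$ and $t\in\{\pm1\}$, define
\[
Q_i(t\mid y)=\frac{q_i(y,t)}{q_i(y,1)+q_i(y,-1)},
\]
with the value $1/2$ if the denominator is zero.
\end{enumerate}
The output is the distribution $Q(x)=\prod_{i=1}^nQ_i(x_i\mid x|_{N_i})$. It is stored as the list of sets $N_i$ together with their orders and arrays.
\end{algorithm}

By \eqref{eq:evaluate}, each conditional probability is computed exactly from two Pfaffians of rational matrices. Hence $Q$ can be evaluated in polynomial time, and it can be sampled one coordinate at a time in expected polynomial time.

\subsection{Proof of the Main Theorem}

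Both parts of the main theorem follow from one deterministic statement.

\begin{proposition}\label{prop:main}
Let $P$ be a planar boundary law on $\{\pm1\}^n$, and suppose that $|\hat\alpha_{jk}-\alpha_{jk}|\le\zeta$ for all $j,k$. Then the output of Algorithm \ref{alg} satisfies $\TV(P,Q)\le\varepsilon$. For rational input the algorithm runs in polynomial time.
\end{proposition}

\begin{proof}
Fix $i$, and write $N=N_i$ and $B=N\cup\{i\}$. For $A\subseteq[i-1]$, let $P_i(\cdot\mid x|_A)$ be the conditional law of $X_i$ given $X|_A=x|_A$. We bound two sources of error.

\emph{The discarded spins.} If $j<i$ and $j\notin N$, then $|\alpha_{ij}|\le2\delta+\zeta\le3\delta$. By Proposition \ref{prop:dss}, changing $x_j$ alone changes $P_i(1\mid x|_{[i-1]})$ by at most $3\delta$. So this probability varies by at most $3\delta(i-1)$ when $x|_N$ is held fixed. Since $P_i(1\mid x|_N)$ is an average of these values,
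\begin{equation}\label{eq:far}
\TV\big(P_i(\cdot\mid x|_{[i-1]}),P_i(\cdot\mid x|_N)\big)\le3\delta(i-1)\qquad\text{for every }x.
\end{equation}

\emph{The retained spins.} We claim that
\begin{equation}\label{eq:near}
\Ee_P\,\TV\big(P_i(\cdot\mid X|_N),Q_i(\cdot\mid X|_N)\big)\le\eta n^4.
\end{equation}
If $N$ is empty, both laws are uniform. Otherwise, every $j\in B$ has $|\alpha_{ij}|\ge2\delta-\zeta\ge\delta$ and $\hat s_j=s_is_j$. By \eqref{eq:triangle}, all $j,k\in B$ satisfy $|\alpha_{jk}|\ge\delta^2$ and $\sign\alpha_{jk}=\hat s_j\hat s_k$. It follows that
\[
\Big|\frac{\hat\alpha_{jk}}{\alpha_{jk}}-1\Big|\le\frac{\zeta}{\delta^2}=\frac\eta4.
\]
Thus $\log|\hat\alpha_{jk}|$ is within $\eta/2$ of $\log|\alpha_{jk}|$, and $|\hat d_{jk}-d_{jk}|\le\eta$. Theorem \ref{thm:local} therefore applies to the marginal $p$ of $P$ on $B$. Its procedure runs in polynomial time because $d_{jk}\le2\log(1/\delta)$. Taking the positive part cannot increase the distance to $p\ge0$, so $\|q_i-p\|_1\le\eta n^4$.

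Write $p(y)$ and $q_i(y)$ for the sums over the $i$th coordinate. We have $q_i(y,t)=q_i(y)Q_i(t\mid y)$, including when $q_i(y)=0$. Hence twice the left side of \eqref{eq:near} equals
\[
\sum_{y,t}\big|p(y,t)-p(y)Q_i(t\mid y)\big|\le\sum_{y,t}|p(y,t)-q_i(y,t)|+\sum_y|q_i(y)-p(y)|\le2\|p-q_i\|_1.
\]
This proves \eqref{eq:near}.

Finally, couple $P$ and $Q$ one coordinate at a time, using an optimal coupling of the two conditional laws for as long as the samples agree. The probability that the first disagreement occurs at $i$ is at most the sum of the bounds in \eqref{eq:far} and \eqref{eq:near}. Therefore
\[
\TV(P,Q)\le\sum_{i=1}^n\big(3\delta(i-1)+\eta n^4\big)\le\tfrac32\delta n^2+\eta n^5=\varepsilon.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the main theorem]
We may assume that $n\ge2$.

For (a), let $\hat\alpha$ be the array of empirical correlations of $\lceil2\zeta^{-2}\log(n^2/\gamma)\rceil$ samples. By Hoeffding's inequality and a union bound, it satisfies the hypothesis of Proposition \ref{prop:main} with probability at least $1-\gamma$. By \eqref{eq:parameters}, the number of samples is $O(n^{18}\varepsilon^{-6}\log(n/\gamma))$. Run Algorithm \ref{alg}. If a step is undefined or the polynomial time bound is exceeded, return the uniform distribution. This happens only when the hypothesis of Proposition \ref{prop:main} fails.

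For (b), put $\rho=\max_{j,k}|\alpha_{jk}-\alpha'_{jk}|$. If $72n^9\rho\ge1$, the bound is trivial. Otherwise, take any rational $\varepsilon\in(0,1]$ with $\varepsilon^3>72n^9\rho$. The input $\hat\alpha=\alpha$ satisfies the hypothesis of Proposition \ref{prop:main} for both $P$ and $P'$. So a single output $Q$ is within $\varepsilon$ of both, and $\TV(P,P')\le2\varepsilon$. Let $\varepsilon$ decrease to $(72n^9\rho)^{1/3}$, and note that $2\cdot72^{1/3}<9$.
\end{proof}

\section{Discussion}\label{sec:discussion}

We have shown that polynomial-time learning of zero-field Ising models, with no quantitative assumption on the parameters, extends from latent trees to all ferromagnetic planar graphs observed on one face. Because the algorithm sees only pairwise correlations, it also tolerates a small misspecification. If the samples come from a law within total variation distance $\zeta/4$ of $P$, then the correlations move by at most $\zeta/2$, and part (a) holds with four times as many samples.

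The condition that the observed vertices share a face cannot be dropped from part (b), even for planar graphs.

\begin{example}
Consider the planar graph $K_4$ with all vertices observed and all couplings equal to $J$, and put $t=\tanh J$. As $t\to0$, every pairwise correlation equals $\alpha=t+O(t^2)$, and the fourth moment is $3t^2+O(t^3)$. Now consider the star with a hidden center, four observed leaves and edge correlations $\sqrt\alpha$. It has the same pairwise correlations, but its fourth moment is $\alpha^2=t^2+O(t^3)$. For small $t>0$ the two laws differ.
\end{example}

Three questions remain open. The first is whether a polynomial-time learner can output a planar Ising model, which would give a version of the inverse theorem of \cite{gp} for noisy data. The second is the best sample complexity achievable in polynomial time. The third concerns frustrated planar models, whose couplings have signs that cannot be removed by flipping spins. Propositions \ref{prop:lipschitz} and \ref{prop:order} do not use positivity of the couplings, but our use of Propositions \ref{prop:gks} and \ref{prop:dss} does.

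\end{document}
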